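\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ds}{\,\mathrm{d}s}

\title{An elementary approach to the global dynamics of a\\ delayed logistic equation from cell biology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker and R\"ost derived a logistic equation with discrete and distributed delays from a model of cell motility and proliferation. They proved that its positive equilibrium attracts every nonzero feasible solution, and that the global attractor is made up of two equilibria and one connecting orbit. Their proofs use a persistence theorem, an $L^2$-perturbation theorem, spectral analysis and invariant manifolds. Here we give a short, self-contained proof of both results, for all parameter values, that needs none of these tools. Persistence, convergence and stability follow from one identity, obtained by integrating the equation over a delay interval in two ways. The connecting orbit is unique because its primitive solves a delay equation with increasing and concave feedback.
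\end{abstract}

\noindent{\bf Keywords:} delayed logistic equation, global attractor, stability, heteroclinic orbit.

\medskip
\noindent{\bf Mathematics Subject Classification:} 34K20, 34K25, 92D25.

%====================================================================

\section{Introduction}

Every positive solution of the logistic equation $N'=rN(1-N/K)$ tends to the carrying capacity. Whether convergence survives the introduction of a delay depends on where the delay is placed. Hutchinson's equation \cite{hutchinson} oscillates when the delay is large, whereas the alternative model of Arino, Wang and Wolkowicz \cite{arino} always settles at an equilibrium. Starting from the ``go or grow'' hypothesis for cancer cells, Baker and R\"ost \cite{br} arrived at a further variant,
\begin{equation}
x'(t)=-\rho x(t)+\rho x(t-1)\left(2-x(t)-\rho\int_{t-1}^t x(s)\ds\right),\qquad \rho>0,
\label{eq}
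\end{equation}
whose equilibria are $0$ and $x_*=1/(1+\rho)$. Their main results are that all nonzero feasible solutions converge to $x_*$, and that the global attractor consists of $0$, $x_*$ and a unique heteroclinic orbit \cite[Theorems 4.3 and 4.4]{br}.

The convergence proof in \cite{br} first establishes uniform persistence and deduces that the free space decays exponentially. It then applies the $L^2$-perturbation theorem of Gy\H ori and Pituk \cite{gp}. Stability is obtained separately, from the characteristic equation. The description of the attractor uses the spectrum at zero and two local invariant manifolds. We know of no other proof of these results in the literature.

Several neighbouring equations have been treated by other methods. For a model in which dividing cells reserve a site for their daughters, Baker, Boldog and R\"ost \cite{bbr} applied LaSalle's invariance principle. Lin, Hsu and Wolkowicz \cite{lhw} studied a different logistic equation with discrete and distributed delays, using chain transitive sets and a comparison theorem for a limiting equation. Faria and Trofimchuk \cite[Section 2]{ft} obtained positive heteroclinic solutions of $u'(t)=-u(t)+g(u(t-h))$ by compactness. They proved uniqueness by expanding these solutions at $-\infty$ and excluding superexponentially small differences.

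In this paper we prove the two theorems of Baker and R\"ost using only calculus and basic facts about compact sets. The convergence proof rests on the identity \eqref{key} below. It bounds solutions from below, and it contracts their distance from $x_*$ by an explicit factor, up to an error that tends to zero. The uniqueness proof integrates \eqref{eq} once and estimates the ratio of two solutions directly, so no expansion at $-\infty$ is needed.

The ideas behind these steps have precedents. The variables $\theta$ and $w$, and formula \eqref{w}, come from \cite{br}; we derive again what we need about them. Identity \eqref{key} is in the spirit of Doeblin's minorization argument, which Gabriel \cite{gabriel} applied to the renewal equation. Passing to a cumulative variable is a device familiar from the epidemic model of Kermack and McKendrick \cite{km}. Comparing two solutions through their largest ratio is Krasnosel'ski\u\i's method for concave operators \cite{kras}, and the construction of the attractor as a nested intersection is standard \cite{hale}.

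Section 2 recalls the meaning of the equation and fixes notation, and Section 3 deals with well-posedness and positivity. The two main theorems are proved in Section 4, and Section 5 comments on the method.

%====================================================================

\section{The delayed logistic equation}

In the model behind \eqref{eq}, $x(t)$ is the density of motile cells. A motile cell stops at rate $\rho$ and spends one time unit in the cell cycle. It then becomes motile again, and produces a daughter if it finds an empty site. The total cell density and the free space are
\begin{equation}
\theta(t)=x(t)+\rho\int_{t-1}^t x(s)\ds,\qquad w(t)=1-\theta(t).
\label{theta}
\end{equation}
Since $\theta'(t)=x'(t)+\rho x(t)-\rho x(t-1)$, equation \eqref{eq} gives
\begin{align}
w'(t)&=-\rho x(t-1)w(t), \label{sysw}\\
x'(t)+\rho x(t)&=\rho x(t-1)\bigl(1+w(t)\bigr). \label{sysx}
\end{align}
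In particular, if \eqref{eq} holds between the times $\sigma$ and $t$, then
\begin{equation}
w(t)=w(\sigma)\exp\left(-\rho\int_{\sigma-1}^{t-1}x(s)\ds\right).
\label{w}
\end{equation}

Let $C=C([-1,0],\R)$ with the maximum norm, and write $x_t(s)=x(t+s)$ for $s\in[-1,0]$. Numbers are identified with constant functions. For $c=1,2$, put
\[
\Omega_c=\left\{\phi\in C:\ \phi\ge0,\quad \phi(0)+\rho\int_{-1}^0\phi(s)\ds\le c\right\}.
\]
The feasible phase space of \cite{br} is $\Omega=\Omega_1$. The larger set $\Omega_2$ is a neighbourhood of $x_*$ in $C$. Working there takes no extra effort, and gives stability with respect to all small perturbations.

%====================================================================

\section{Basic properties}

\subsection{Well-posedness}

A solution with initial function $\phi\in C$ is a continuous function $x$ with $x_0=\phi$ that is differentiable and satisfies \eqref{eq} for $t>0$.

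\begin{lem}\label{exist}
Each $\phi\in C$ determines a unique solution on $[-1,\infty)$. It depends continuously on $\phi$, uniformly on bounded intervals.
\end{lem}

\begin{proof}
If a pair $(x,w)$ solves \eqref{sysw}--\eqref{sysx}, then $(w+\theta)'=0$. Hence \eqref{eq} is equivalent to this system with $w(0)=1-\theta(0)$. Once $x$ is known on $[n-1,n]$, equation \eqref{sysw} and then equation \eqref{sysx} are scalar linear ordinary differential equations on $[n,n+1]$. The assertions follow by induction on $n\ge0$.
\end{proof}

\subsection{Positivity and boundedness}

\begin{lem}\label{pos}
Let $\phi\in\Omega_2$. Then on $[0,\infty)$ the function $w$ has constant sign, $|w|$ is nonincreasing, and $0\le x\le\theta\le2$. In particular, $\Omega$ is positively invariant, and $\theta$ is nondecreasing along solutions in $\Omega$.
\end{lem}

\begin{proof}
Suppose that $x\ge0$ on $[-1,n]$, which is true for $n=0$. By \eqref{w}, on $[0,n+1]$ the sign of $w$ is constant and $|w|$ is nonincreasing, so $|w|\le|w(0)|\le1$. Then \eqref{sysx} gives $(e^{\rho t}x(t))'\ge0$ there, so $x\ge0$ on $[-1,n+1]$. Induction and \eqref{theta} complete the proof.
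\end{proof}

%====================================================================

\section{Global dynamics}

\subsection{An identity for the motile density}

Let $k(s)=e^{-\rho s}-e^{-\rho}$ for $s\in[0,1]$. Then $0\le k\le1$, and
\begin{equation}
\kappa:=\rho\int_0^1k(s)\ds=1-(1+\rho)e^{-\rho}\in(0,1),\qquad x_*=e^{-\rho}+\kappa x_*.
\label{kappa}
\end{equation}

\begin{lem}\label{keylem}
If $\phi\in\Omega_2$, then for all $t\ge1$,
\begin{align}
x(t)&\ge e^{-\rho}\theta(t), \label{lower}\\
|x(t)-x_*|&\le\kappa\,\|x_{t-1}-x_*\|+|w(t-1)|. \label{contract}
\end{align}
\end{lem}

\begin{proof}
Put $b=x'+\rho x$. Integrating $b$ over $[t-1,t]$, with and without an integrating factor, gives
\[
x(t)=e^{-\rho}x(t-1)+\int_{t-1}^te^{-\rho(t-s)}b(s)\ds,
\qquad
\theta(t)=x(t-1)+\int_{t-1}^tb(s)\ds.
\]
Eliminating $x(t-1)$, we obtain
\begin{equation}
x(t)=e^{-\rho}\theta(t)+\int_{t-1}^tk(t-s)\,b(s)\ds.
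\label{key}
\end{equation}
By \eqref{sysx} and Lemma \ref{pos} we have $b\ge0$, which proves \eqref{lower}. Next, $b(s)=\rho x(s-1)-w'(s)$ by \eqref{sysw}--\eqref{sysx}. Subtracting the formula for $x_*$ in \eqref{kappa} from \eqref{key} therefore gives
\[
x(t)-x_*=\rho\int_{t-1}^tk(t-s)\bigl(x(s-1)-x_*\bigr)\ds-e^{-\rho}w(t)-\int_{t-1}^tk(t-s)w'(s)\ds.
\]
In absolute value, the three terms are at most $\kappa\|x_{t-1}-x_*\|$, $|w(t)|$ and $\int_{t-1}^t|w'(s)|\ds$, respectively. The last integral equals $|w(t-1)|-|w(t)|$ by Lemma \ref{pos}, and \eqref{contract} follows.
\end{proof}

\subsection{Global asymptotic stability}

\begin{thm}\label{gas}
For every $\rho>0$, each solution of \eqref{eq} starting in $\Omega_2\setminus\{0\}$, and in particular each nonzero feasible solution, converges to $x_*$. Moreover, $x_*$ is stable in $C$.
\end{thm}

\begin{proof}
Since $\phi\ne0$, we have $\theta(0)>0$. By Lemma \ref{pos} and \eqref{lower}, $x(t)\ge e^{-\rho}\min\{\theta(0),1\}>0$ for $t\ge1$. Hence $w(t)\to0$ by \eqref{w}. The number $L=\limsup_{t\to\infty}|x(t)-x_*|$ is finite, and \eqref{contract} gives $L\le\kappa L$. Thus $L=0$.

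For stability, let $M$ and $M_0$ be the suprema of $|x-x_*|$ over $[-1,\infty)$ and $[-1,1]$. Both are finite, and $M\le\max\{M_0,\ \kappa M+|w(0)|\}$ by \eqref{contract}. Therefore
\[
M\le\max\left\{M_0,\ \frac{|w(0)|}{1-\kappa}\right\}.
\]
By Lemma \ref{exist}, the right-hand side tends to zero as $\phi\to x_*$.
\end{proof}

The theorem also shows that $0$ is unstable, that the equation is uniformly persistent, and that $\theta(t)\to1$ along nonzero feasible solutions. So Theorems 3.1, 4.1 and 4.2 of \cite{br} are recovered as consequences.

\subsection{The global attractor}

We call $x:\R\to\R$ a \emph{complete solution} if it satisfies \eqref{eq} and $x_t\in\Omega$ for all $t\in\R$. Any time can serve as the initial time of such a solution. Hence $0\le x\le\theta\le1$, the function $\theta$ is nondecreasing, and \eqref{lower}--\eqref{contract} hold on all of $\R$.

\begin{lem}\label{primitive}
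A nonconstant complete solution $x$ is positive, with $x(-\infty)=0$ and $x(\infty)=x_*$. The function $u(t)=\rho\int_{-\infty}^tx(s)\ds$ is finite, increases from $0$ to $\infty$, and satisfies $u'\le\rho u$ and
\begin{equation}
u'(t)+\rho u(t)=\rho g(u(t-1)),\qquad\text{where } g(y)=y+1-e^{-y}.
\label{u}
\end{equation}
\end{lem}

\begin{proof}
If $\theta(\sigma)=0$ for some $\sigma$, then $x$ vanishes before $\sigma$ by the monotonicity of $\theta$, and after $\sigma$ by uniqueness. So $\theta>0$. Now \eqref{lower} gives $x>0$, and Theorem \ref{gas} gives $x(\infty)=x_*$.

If $w\equiv0$, then \eqref{contract} gives $\sup_\R|x-x_*|\le\kappa\sup_\R|x-x_*|$, and $x$ is constant. So $w(t_0)>0$ for some $t_0$. Since $w\le1$, formula \eqref{w} shows that $\rho\int_{\sigma-1}^{t_0-1}x(s)\ds\le-\log w(t_0)$ for all $\sigma<t_0$. Hence $u$ is finite, and it increases from $0$ to $\infty$. The monotone function $\theta\le e^\rho x$ is then integrable at $-\infty$, so $\theta(-\infty)=0$, and also $x(-\infty)=0$.

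Letting $\sigma\to-\infty$ in \eqref{w} gives $w(t)=e^{-u(t-1)}$. Thus \eqref{theta} becomes
\[
\rho^{-1}u'(t)+u(t)-u(t-1)=1-e^{-u(t-1)},
\]
which is \eqref{u}. Finally, $g(u(t-1))\le2u(t-1)\le2u(t)$, so $u'\le\rho u$.
\end{proof}

\begin{lem}\label{unique}
Any two nonconstant complete solutions are translates of each other.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the corresponding functions from Lemma \ref{primitive}. After a translation, $u(0)=v(0)$. We claim that
\begin{equation}
\text{for each $t\le0$ there is an $s\in[t-1,t]$ with $u(s)=v(s)$.}
\label{meet}
\end{equation}
Otherwise, say, $u>v$ on $[t-1,t]$, and $u-v$ has a first zero $\sigma$ in $(t,0]$. Since $g$ is increasing, \eqref{u} shows that $e^{\rho s}(u(s)-v(s))$ is nondecreasing for $s\in[t,\sigma]$. This is impossible, as it is positive at $t$ and zero at $\sigma$.

Let $R=\sup_{t\le0}u(t)/v(t)$. For $t$ and $s$ as in \eqref{meet}, the inequality $u'\le\rho u$ gives $u(t)\le e^\rho u(s)=e^\rho v(s)\le e^\rho v(t)$. Thus $1\le R\le e^\rho$. As $g$ is increasing and concave with $g(0)=0$, we have $g(u)\le g(Rv)\le Rg(v)$ on $(-\infty,0]$. By \eqref{u}, the function $z=Rv-u$ therefore satisfies $z'+\rho z\ge0$ there. With $t$ and $s$ again as in \eqref{meet},
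\[
Rv(t)-u(t)\ge e^{-\rho(t-s)}z(s)\ge e^{-\rho}(R-1)v(s)\ge e^{-2\rho}(R-1)v(t),
\]
where the last step uses $v'\le\rho v$. Dividing by $v(t)$ and taking the infimum over $t\le0$ gives $0\ge e^{-2\rho}(R-1)$. Hence $u\le v$ on $(-\infty,0]$, and $u=v$ there by symmetry. The two solutions $u'/\rho$ and $v'/\rho$ then agree for $t\le0$, and for all $t$ by Lemma \ref{exist}.
\end{proof}

Write $\Phi_t\phi=x_t$ for the solution operators on $\Omega$. The global attractor is the compact set $\mathcal A\subset\Omega$ that satisfies $\Phi_t\mathcal A=\mathcal A$ for all $t\ge0$ and attracts each bounded subset of $\Omega$ uniformly.

\begin{thm}\label{attractor}
For every $\rho>0$, there is exactly one heteroclinic orbit $\mathcal H$ from $0$ to $x_*$ in $\Omega$. The global attractor exists, attracts the whole of $\Omega$ uniformly, and equals $\{0\}\cup\mathcal H\cup\{x_*\}$.
\end{thm}

\begin{proof}
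Solutions in $\Omega$ satisfy $0\le x\le1$ for $t\ge0$, and hence $|x'|\le2\rho$ for $t\ge1$ by \eqref{sysx}. By the Arzel\`a--Ascoli theorem, the sets $K_t=\overline{\Phi_t\Omega}$, $t\ge2$, are compact. Since $\Omega$ is closed, convex and positively invariant, they form a decreasing family of connected subsets of $\Omega$. Their intersection $\mathcal A$ is therefore compact and connected, and each neighbourhood of $\mathcal A$ contains $K_t$ for large $t$. Continuous maps commute with decreasing intersections of compact sets, so
\[
\Phi_s\mathcal A=\bigcap_{t\ge2}\Phi_sK_t=\bigcap_{t\ge2}K_{t+s}=\mathcal A,\qquad s\ge0.
\]
Thus $\mathcal A$ is the global attractor.

Each point of $\mathcal A$ lies on a complete solution, obtained by choosing successive preimages under $\Phi_1$ in $\mathcal A$. Conversely, the segments of a complete solution belong to every $K_t$, and so to $\mathcal A$. The connected set $\mathcal A$ contains $0$ and $x_*$, so it contains a third point. Hence there is a nonconstant complete solution. It connects $0$ to $x_*$ by Lemma \ref{primitive}, and it is unique up to translation by Lemma \ref{unique}.
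\end{proof}

%====================================================================

\section{Discussion}

Inequality \eqref{lower} has a simple biological reading. The cell cycle lasts one time unit, so every cell present at time $t$ has been motile at some moment of $[t-1,t]$. From the first such moment, it stays motile until time $t$ with probability at least $e^{-\rho}$. Hence at least this fraction of the population is motile, however strongly the cells are synchronized. Identity \eqref{key} separates this fraction from the rest. Once the free space is used up, the rest is a weighted sum of earlier values of $x$ with total weight $\kappa<1$, and this forces convergence.

The factor $\kappa=1-(1+\rho)e^{-\rho}$ tends to one as $\rho\to\infty$. This is consistent with the long transients observed in \cite{br}, although we do not claim that $\kappa$ gives the sharp rate of decay.

The right-hand side of \eqref{eq} does not depend monotonically on the past of the solution, but the right-hand side of the integrated equation \eqref{u} does. The cumulative density $u$ is also increasing, even when $x$ oscillates about $x_*$. These two facts, together with the concavity of $g$, allow the connecting orbit to be identified without any information on the characteristic roots at zero.

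%====================================================================

\end{document}
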